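# Stability and Exit Times of Traveling Waves for Reaction-Diffusion Systems with Noise that Does Not Vanish at the Rest States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamster and Hupkes proved that spectrally stable traveling waves in reaction-diffusion systems survive multiplicative noise of strength $\sigma$ for times of order $\sigma^{-2}$. Later work reached times $e^{c/\sigma^2}$. These results need the noise to die out at spatial infinity.

We remove this requirement. We allow translation-invariant noise, from a single Brownian motion to space-time white noise, whose coefficient may be nonzero at the rest states. The wave persists for times $e^{c/\sigma^2}$ in windows of width $e^{c/\sigma^2}$. When the correlations decay, we find the exact exponential rate of the exit time and its dependence on the window.

## 1 Introduction

This paper concerns traveling waves that move through a medium which is noisy everywhere. A typical example is the FitzHugh-Nagumo system
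$$
\begin{aligned}
dU_1&=[\partial_{xx}U_1+U_1(1-U_1)(U_1-a)-U_2]\,dt+\sigma g_1(U_1)\,dW_t,\\
dU_2&=[\varrho\,\partial_{xx}U_2+\lambda_1U_1-\lambda_2U_2]\,dt
\end{aligned}\tag{1.1}
$$
on the real line. For $\sigma=0$ and suitable parameters it has a spectrally stable pulse [1].

Hamster and Hupkes [9] treated a general class of such systems, driven by one Brownian motion. They showed that a quantity $N_\varepsilon$, which measures the squared $L^2$-deviation from the phase-shifted wave $\Phi_\sigma$ and its time-integrated $H^1$-counterpart, satisfies
$$
\mathbb P\Big(\sup_{t\le T}N_\varepsilon(t)>\eta\Big)\le K\eta^{-1}\big[\|u_0-\Phi_\sigma\|_{H^1}^2+\sigma^2T\big].\tag{1.2}
$$
They assume that the noise vanishes at the rest states, which in (1.1) means $g_1(0)=0$. This excludes additive noise.

We drop that assumption and add nothing to their deterministic hypotheses. Theorem 2.1 gives stability on exponentially long timescales and exponentially wide windows. Theorem 2.2 identifies the optimal exponent and shows that a window is necessary in general. Theorem 2.3 shows that none is needed for the single Brownian motion of [9].

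**Earlier work.** The approach of [9] was extended to spatially colored noise in [10] and to exponentially long times in [11]. Exit bounds of the form $Te^{-c/\sigma^2}$ for general systems are due to MacLaurin [16], van den Bosch and Hupkes [5] and van Winden [21]. These papers measure the deviation in one global norm, and the stochastic convolution must take values in the corresponding space. For the Lebesgue and Sobolev spaces used there, this rules out translation-invariant noise that is active at the rest states.

Additive white noise has been treated for scalar Allen-Cahn interfaces on polynomial timescales, on growing intervals or with a spatial cut-off [3, 4, 22]. Exact exit rates in the sense of Freidlin and Wentzell [7] are known for systems on bounded domains [19].

**Obstructions.** In our setting the deviation does not decay at infinity. If the correlations decay, one also expects large fluctuations somewhere on the line at every positive time. Spectral stability says nothing about these fluctuations, so we must show that they cannot reach the wave quickly.

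We do this with a family of exponentially weighted $L^2$-norms, as used for deterministic equations in [17]. Their centers range over a window that shrinks at a fixed speed. Inside the window we use the spectral gap. At its edge we use only the one-sided Lipschitz bound on the reaction term.

The phase is defined by the orthogonality condition of [9, 12] and is reset at fixed times, as in [16, 21]. For the exit rate we use a local form of Azencott's approximation of the noise by a control [2]. The competition between cost and available space in Theorem 2.2 is familiar from nucleation in lattice models [6].

**Outlook.** As in [9], the exit threshold must be small and all diffusion coefficients must be positive. For large thresholds we expect waves nucleated far away to matter, and our hypotheses do not describe these. We do not obtain prefactors, and for spatially rough noise we need a bounded noise coefficient.

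**Organization.** The results are stated in §2. Pointwise semigroup bounds follow in §3, and the phase and local energy estimates in §4. We prove the two stability theorems in §5 and compute the exit rate in §6.

## 2 Main results

We study
$$
dU=[\rho\,\partial_{xx}U+f(U)]\,dt+\sigma g(U)\,dW_t,\qquad U(0)=u_0,\tag{2.1}
$$
where $U(t,x)\in\mathbb R^n$ and $x\in\mathbb R$. The noise has $m$ independent components, each white in time with spatial covariance $q$. Thus $\int_0^t\!\int\phi\cdot dW$ has quadratic variation $\int_0^t\|\phi(s)\|_q^2\,ds$, where
$$
\|\phi\|_q^2=\iint\phi(y)\cdot\phi(y-z)\,dy\,q(dz).
$$

### 2.1 Formal setup

The first two hypotheses are those of [9].

**(HDt)** The matrix $\rho$ is diagonal with positive entries. The function $f\in C^3(\mathbb R^n;\mathbb R^n)$ vanishes at $u_\pm$, has bounded third derivative, and satisfies $(f(u)-f(\tilde u))\cdot(u-\tilde u)\le K_{\rm var}|u-\tilde u|^2$.

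**(HTw)** There is a non-constant solution of $\rho\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$ that tends exponentially to $u_\pm$ at $\pm\infty$. For some $\beta>0$, the $L^2$-spectrum of $\mathcal L=\rho\partial_{\xi\xi}+c_0\partial_\xi+Df(\Phi_0)$ in $\{\operatorname{Re}\lambda\ge-2\beta\}$ consists of a simple eigenvalue at zero.

The third hypothesis places no condition on $g(u_\pm)$.

**(HSt)** The function $g:\mathbb R^n\to\mathbb R^{n\times m}$ is globally Lipschitz. The covariance $q$ is an even, positive definite signed measure with $\sup_x|q|([x,x+1])<\infty$. Either $q$ has a bounded continuous density, or $g$ is bounded.

The density $q\equiv1$ gives the Brownian motion of [9]. The Dirac mass gives space-time white noise.

A *solution* is an adapted, jointly continuous field that satisfies (2.1) against test functions, and for which $\sup_{t\le T}\sup_xe^{-c|x|}|U(t,x)|<\infty$ almost surely for all $c,T>0$. Such solutions satisfy the usual mild formulations [20]. We take a solution as given and refer to [13, 18, 20] for existence theory. Our results hold for every solution and do not use uniqueness.

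Let $\psi$ span the kernel of $\mathcal L^*$, with $\langle\Phi_0',\psi\rangle=1$. The phase is defined by
$$
\langle U(t,\cdot+\Gamma(t))-\Phi_0,\psi\rangle=0.\tag{2.2}
$$
For $u_0$ near $\Phi_0$ there is a unique small root at $t=0$, and it is simple (Lemma 4.1). Let $\Gamma$ be its maximal continuation as a continuous branch of simple roots, defined on $[0,t_*)$. This process is adapted, and we set it to zero from $t_*$ on. Put
$$
V(t)=U(t,\cdot+\Gamma(t))-\Phi_0,\qquad
t_{\rm st}=t_*\wedge\inf\Big\{t<t_*:\max_{|\xi|\le R}|V(t,\xi)|\ge\eta\Big\}.
$$

**Theorem 2.1** (see §5.1). *Assume (HDt), (HTw) and (HSt). There are $\eta_0,\mu,K>0$ such that*
$$
\mathbb P(t_{\rm st}\le T)\le K\,R\,T\,e^{-\mu\eta^2/\sigma^2}
$$
*whenever $0<\eta\le\eta_0$, $\sigma>0$, $R,T\ge1$ and $\|u_0-\Phi_0\|_\infty\le\mu\eta$.*

### 2.2 Exit rate

Let $\mathcal K$ be the completion of $\{q*\phi:\phi\in C_c^\infty(\mathbb R;\mathbb R^m)\}$ under the norm $\|q*\phi\|_{\mathcal K}=\|\phi\|_q$. For white noise, $\mathcal K=L^2$. A *control* is a function $h$ with $\|h\|^2=\int\|h(t)\|_{\mathcal K}^2\,dt<\infty$. Consider
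$$
\bar u_t=\rho\bar u''+c_0\bar u'+f(\bar u)+g(\bar u)h.\tag{2.3}
$$

For $\Psi\in\{\Phi_0,u_-,u_+\}$ put $\bar V(t)=\bar u(t,\cdot+\bar\Gamma(t))-\Psi$. Here $\bar\Gamma$ is defined as in (2.2) if $\Psi=\Phi_0$, and $\bar\Gamma=0$ otherwise. Define
$$
I_\Psi(\eta)=\inf\big\{\tfrac12\|h\|^2:\ \bar u(0)=\Psi,\ \|\bar V(t)\|_\infty\ge\eta\text{ for some }t\big\},\qquad I_\infty=\min\{I_{u_-},I_{u_+}\}.
$$

Let $S(t)$ be the semigroup generated by $\mathcal L$, and let $Qv=v-\langle v,\psi\rangle\Phi_0'$. When $\Psi=u_\pm$ we instead use $Q=I$ and the semigroup $S_\pm$ with potential $Df(u_\pm)$. Set
$$
s_\Psi=\sup_{t>0,\ \|h\|\le1}\Big\|\int_0^tS(t-s)Q\,g(\Psi)h(s)\,ds\Big\|_\infty.
$$

**Theorem 2.2** (see §6). *Assume (HDt), (HTw) and (HSt). Suppose that $q\ne0$, that $|q|([x,x+1])\to0$ as $|x|\to\infty$, and that $g(u_-)$ and $g(u_+)$ are not both zero. Fix a sufficiently small $\eta>0$. Let $\sigma\to0$, with*
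$$
\|u_0-\Phi_0\|_\infty\to0,\qquad R\to\infty,\qquad\sigma^2\log R\to\alpha\in[0,\infty].
$$
*Then, in probability,*
$$
\sigma^2\log(1+t_{\rm st})\longrightarrow E:=\min\big\{I_{\Phi_0}(\eta),\ (I_\infty(\eta)-\alpha)_+\big\}.
$$
*For $\Psi=\Phi_0$, and for each rest state with $g(\Psi)\ne0$, we have $s_\Psi>0$ and*
$$
I_\Psi(\eta)=\frac{\eta^2}{2s_\Psi^2}\big(1+O(\eta)\big).\tag{2.4}
$$

In particular, the order $\eta^2/\sigma^2$ in Theorem 2.1 is optimal both for $\log T$ and for $\log R$.

### 2.3 A single Brownian motion

If $q\equiv1$, each rest state fluctuates as a whole and a global norm is available. Fix a smooth $\chi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. For $z=(z_-,z_+)\in\mathbb R^{2n}$ put $Jz=(1-\chi)z_-+\chi z_+$. Let $X^j$ consist of the functions $v=y+Jz$ with $y\in H^j$, and set $\|v\|_{X^j}^2=\|y\|_{H^j}^2+|z|^2$. Define
$$
N_\varepsilon(t)=\|V(t)\|_{X^0}^2+\int_0^te^{-\varepsilon(t-s)}\|V(s)\|_{X^1}^2\,ds,
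$$
with $N_\varepsilon(t)=\infty$ for $t\ge t_*$.

**Theorem 2.3** (see §5.2). *Assume (HDt), (HTw) and (HSt) with $q\equiv1$, and fix $\varepsilon>0$. There are $\eta_0,\mu,K>0$ such that*
$$
\mathbb P\Big(\sup_{t\le T}N_\varepsilon(t)>\eta\Big)\le KTe^{-\mu\eta/\sigma^2}
$$
*whenever $0<\eta\le\eta_0$, $\sigma>0$, $T\ge1$ and $u_0\in\Phi_0+H^1$ satisfies $\|u_0-\Phi_0\|_{L^2}^2\le\mu\eta$.*

If $g(u_\pm)=0$, the $z$-component vanishes. Then $N_\varepsilon$ is the functional of [9], with $\Phi_0$ in place of the $O(\sigma^2)$-close profile $\Phi_\sigma$, and $e^{-x}\le1/x$ returns a bound of the form (1.2). That special case is essentially known [5, 16, 21].

### 2.4 Example

Take (1.1) in a regime where (HTw) holds, with $g_1\equiv1$ and space-time white noise. Theorems 2.1 and 2.2 both apply. Write $A=k^2+a$ and $B=\varrho k^2+\lambda_2$. Solving the Lyapunov equation for each Fourier mode shows that $s_{u_\pm}^2$ is the largest eigenvalue of
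$$
\frac1{4\pi}\int_{\mathbb R}\frac{1}{(A+B)(AB+\lambda_1)}\begin{pmatrix}B(A+B)+\lambda_1&\lambda_1B\\ \lambda_1B&\lambda_1^2\end{pmatrix}dk.
$$
By (2.4), this determines the critical value of $\sigma^2\log R$ to leading order in $\eta$.

## 3 Structure of the semigroup

From now on $C$ and $\mu$ denote positive constants that may change between lines. In estimates on a fixed interval $[0,T_1]$ they may depend on $T_1$. They never depend on a spatial center $x$.

Let $G$ and $G_\pm$ be the kernels of $S$ and $S_\pm$, and let $p$ be the heat kernel of $\rho\partial_{\xi\xi}+c_0\partial_\xi$. Each of these kernels $\mathsf K$ obeys
$$
|\mathsf K(t,\xi,y)|\le Ct^{-1/2}e^{Ct-|\xi-y|^2/(Ct)},\qquad t>0,\tag{3.1}
$$
by the Duhamel series. On bounded time intervals, $t^{1/2}\partial_\xi\mathsf K$ and $t\partial_t\mathsf K$ obey the same bound [8, Ch. 9]. The kernel of $S(t)Q$ is $G_Q=G-\Phi_0'(\xi)\psi(y)^\top$.

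**Proposition 3.1.** *There is $\nu\in(0,1)$ such that $|\Phi_0^{(j+1)}(\xi)|+|\psi^{(j)}(\xi)|\le Ce^{-3\nu|\xi|}$ for $0\le j\le2$, and*
$$
|G_Q(t,\xi,y)|+|G_\pm(t,\xi,y)|\le Ce^{-\beta t/2-3\nu|\xi-y|},\qquad t\ge2.
$$
*Moreover, $G_Q(t,\xi+x,y+x)\to G_\pm(t,\xi,y)$ as $x\to\pm\infty$.*

*Proof.* We have $\|S(t)Q\|_{L^2\to L^2}\le Ce^{-\beta t}$ by [9, Lem. 3.1]. By (3.1), $S(1)$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. Hence $|G_Q|\le Ce^{-\beta t}$ for $t\ge2$. For these $t$, (3.1) also gives $|G|\le Ce^{C_1t-|\xi-y|}$. Choosing $t=2+|\xi-y|/(C_1+\beta)$ yields
$$
|\Phi_0'(\xi)||\psi(y)|\le|G|+|G_Q|\le Ce^{-\nu_1|\xi-y|},\qquad\nu_1=\beta/(C_1+\beta).
$$
Fixing either variable shows that $\Phi_0'$ and $\psi$ decay at rate $\nu_1$. Their second-order linear ODEs give the same rate for two derivatives.

It follows that $|G_Q|\le Ce^{C_1t-\nu_1|\xi-y|}$. The geometric mean of this bound and $Ce^{-\beta t}$, with weights $\nu_1/2$ and $1-\nu_1/2$, gives the claim for $G_Q$ with $3\nu=\nu_1^2/2$. The limit follows by dominated convergence in the Duhamel series, and it transfers the bound to $G_\pm$. ∎

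### 3.1 Local norms

Put $\theta_x(y)=e^{-\nu|y-x|}$ and
$$
\|v\|_x=\|\theta_xv\|_{L^2},\qquad\|v\|_{\rm ul}=\sup_x\|v\|_x\le\nu^{-1/2}\|v\|_\infty.
$$
Moving the center by a bounded amount changes $\theta_x$ by a bounded factor. For $|x|\le L$, splitting the integral at $\pm L$ gives
$$
\|v\|_x^2\le\nu^{-1}\sup_{|\xi|\le L}|v(\xi)|^2+e^{-2\nu(L-|x|)}\big(\|v\|_L^2+\|v\|_{-L}^2\big).\tag{3.2}
$$

For $\mathsf K\in\{p,G,G_\pm,G_Q\}$, $0<t\le T_1$ and $\partial\in\{\partial_t,\partial_\xi\}$, we have
$$
|\mathsf K|\le Ct^{-1/2}\theta_\xi^3,\quad
\|\theta_\xi^{-2}\mathsf K\|_{L^1}\le C,\quad
\|\theta_\xi^{-2}\mathsf K\|_{L^2}\le Ct^{-1/4},\quad
\|\theta_\xi^{-2}\partial\mathsf K\|_{L^2}\le Ct^{-5/4},\tag{3.3}
$$
where the norms are taken in $y$. Using Proposition 3.1, we fix $T_0\ge2$ such that
$$
|[S(t)Qv](\xi)|\le\tfrac16\sqrt\nu\,\|v\|_\xi,\qquad t\ge T_0,\tag{3.4}
$$
and such that the same holds for $S_\pm(t)$.

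Since $\theta_x(y)\theta_x(y-z)\le e^{-\nu|z|}$, Cauchy-Schwarz and duality give
$$
\|\phi\|_q\le C\|\phi/\theta_x\|_{L^2},\qquad\|h\|_{\rm ul}\le C\|h\|_{\mathcal K}.\tag{3.5}
$$
For a matrix field $B$, put $[B]_x=\sup\{\|B^\top\phi\|_q:\|\theta_x^{-2}\phi\|_{L^2}\le1\}$. By (3.5), $[B]_x\le C\|\theta_xB\|_\infty$. If $q$ is bounded, then $\|\phi\|_q\le C\|\phi\|_{L^1}$ and so $[B]_x\le C\|B\|_x$. In both cases of (HSt), therefore,
$$
[g(\Phi_0+v)]_x\le C(1+\|v\|_x).\tag{3.6}
$$

### 3.2 Stochastic convolutions

**Lemma 3.2.** *Let $\mathsf K\in\{p,G_Q\}$ and let $B$ be predictable, with $\mathfrak b=(\int_0^{T_1}[B(s)]_x^{10}\,ds)^{1/10}$ almost surely finite. Put*
$$
Z(t,\xi)=\int_0^t\!\!\int\mathsf K(t-s,\xi,y)B(s,y)\,W(ds,dy).
$$
*Write $|\cdot|_*$ for the $C^{1/16}$-norm on $[0,T_1]\times[x-1,x+1]$. Then for all $b,r>0$,*
$$
\mathbb P(|Z|_*>rb,\ \mathfrak b\le b)\le Ce^{-\mu r^2}.
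$$
*If $W(ds,dy)$ is replaced by $h\,dy\,ds$, then $|Z|_*\le C\mathfrak b\|h\|$.*

*Proof.* Take two points $(t,\xi)$ and $(t',\xi')$ at distance $d$, with $t\le t'$. By (3.3), for $s<t$ the two kernels differ in the norm $\|\theta_x^{-2}\cdot\|_{L^2}$ by at most
$$
C\min\{(t-s)^{-1/4},\,d(t-s)^{-5/4}\}\le Cd^{1/8}(t-s)^{-3/8}.
$$
For $t<s<t'$, the remaining kernel has norm at most $Cd^{1/8}(t'-s)^{-3/8}$. Hölder's inequality with exponents $5/4$ and $5$ now bounds the quadratic variation associated with the increment by $C\mathfrak b^2d^{1/4}$. Cauchy-Schwarz gives the last assertion.

For the first, stop $B$ when $\int[B]_x^{10}$ reaches $b^{10}$. By the exponential martingale inequality, the increments then have $L^j(\Omega)$-norms at most $C\sqrt j\,bd^{1/8}$. Since $Z(0)=0$, Kolmogorov's criterion bounds the $L^j(\Omega)$-norm of $|Z|_*$ by $C\sqrt j\,b$, uniformly for $j\ge64$. Markov's inequality with $j$ proportional to $r^2$ finishes the proof. ∎

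## 4 Stochastic transformations

Fix a time $t_0$ and an $\mathcal F_{t_0}$-measurable position $\gamma_0$. We work in the frame
$$
u(t,\xi)=U(t_0+t,\xi+\gamma_0+c_0t),\qquad v=u-\Phi_0.\tag{4.1}
$$
Translations preserve $\|\cdot\|_q$. By Lévy's characterization, the transformed noise has the law of $W$ and is independent of $\mathcal F_{t_0}$, so we still call it $W$. Lemma 3.2 holds conditionally on $\mathcal F_{t_0}$. We have
$$
dv=[\rho v''+c_0v'+f(\Phi_0+v)-f(\Phi_0)]\,dt+\sigma g(\Phi_0+v)\,dW.\tag{4.2}
$$
Write $N(v)=f(\Phi_0+v)-f(\Phi_0)-Df(\Phi_0)v$, so that $|N(v)|\le C(|v|^2+|v|^3)$. Then
$$
Qv(t)=S(t)Qv(0)+\int_0^tS(t-s)QN(v(s))\,ds+\sigma Z(t),\tag{4.3}
$$
where $Z$ is the convolution of Lemma 3.2 with $\mathsf K=G_Q$ and $B=g(\Phi_0+v)$.

The next two results recover the phase from $v$ and control the nonlinear term.

**Lemma 4.1.** *There is $\delta_*>0$ with the following property. For $\|v\|_0\le\delta_*$, the equation $\langle(\Phi_0+v)(\cdot+\gamma)-\Phi_0,\psi\rangle=0$ has a unique root $\gamma(v)$ in a fixed neighborhood of zero contained in $[-1,1]$, and this root is simple. Put*
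$$
\widetilde V=v+\Phi_0-\Phi_0(\cdot-\gamma(v)).
$$
*The maps $v\mapsto\gamma(v)+\langle v,\psi\rangle\in\mathbb R$ and $v\mapsto\widetilde V-Qv\in H^1$ vanish at zero. They have Lipschitz constant at most $C\delta$ on $\{\|v\|_0\le\delta\}$ for each $\delta\le\delta_*$.*

Suppose that $t_0<t_*$, that $\gamma_0=\Gamma(t_0)$, and that $\|v(t)\|_0\le\delta_*$ on $[0,T_1]$. The lemma then gives $t_*>t_0+T_1$ and
$$
\Gamma(t_0+t)=\gamma_0+c_0t+\gamma(v(t)),\qquad V(t_0+t)=\widetilde V\big(t,\cdot+\gamma(v(t))\big).\tag{4.4}
$$

**Proposition 4.2.** *Fix $T_1$ and put*
$$
\mathcal N_x=\sup_{t\le T_1}\|v(t)\|_x+\Big(\int_0^{T_1}\|\theta_xv(t)\|_\infty^4\,dt\Big)^{1/4}.
$$
*(i) For $t\le T_1$, the integral of $N$ in (4.3), evaluated at $x$, is bounded by $C(\mathcal N_x^2+\mathcal N_x^3)$.*

*(ii) If $\sigma\le\delta\le1$, then on the event $\{\|v(0)\|_x\le\delta\}$ we have*
$$
\mathbb P(\mathcal N_x>C\delta\mid\mathcal F_{t_0})\le Ce^{-\mu\delta^2/\sigma^2}.
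$$

*Proof of Lemma 4.1.* The left side of the equation is
$$
H(v,\gamma)=\langle\Phi_0(\cdot+\gamma)-\Phi_0,\psi\rangle+\langle v,\psi(\cdot-\gamma)\rangle.
$$
By Proposition 3.1, $\partial_\gamma H=1+O(|\gamma|+\|v\|_0)$ and $D_vH=\langle\cdot,\psi\rangle+O(|\gamma|)$. The implicit function theorem gives $\gamma(v)$, with $D\gamma=-\langle\cdot,\psi\rangle+O(\|v\|_0)$. The derivative of $\widetilde V-Qv$ is $\Phi_0'(\cdot-\gamma)D\gamma+\Phi_0'\langle\cdot,\psi\rangle$, which is $O(\|v\|_0)$ as a map into $H^1$. ∎

*Proof of Proposition 4.2.* By (3.3), the integral in (i) is at most
$$
C\int_0^t(t-s)^{-1/2}\|v\|_x^2\,(1+\|\theta_xv\|_\infty)\,ds.
$$
Hölder's inequality proves (i).

For (ii), integration by parts and $|\theta_x'|\le\nu\theta_x$ give
$$
2\langle\theta_x^2w,\rho w''+c_0w'\rangle\le-\rho_{\min}\|w'\|_x^2+C\|w\|_x^2,\qquad
\|\theta_xw\|_\infty^2\le C\|w\|_x(\|w\|_x+\|w'\|_x).\tag{4.5}
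$$

*Bounded $q$.* The reaction term in (4.2) is almost surely bounded in $\|\cdot\|_x$ on $[0,T_1]$. The noise coefficient $g(\Phi_0+v)$ has Hilbert-Schmidt norm at most $C(1+\|v\|_x)$ into this weighted space. Viewed as a linear equation with these given terms, (4.2) has a unique variational solution, which must be $v$. Itô's formula [15, Thm. 4.2.5] therefore applies after localization.

Put $\mathcal Y(t)=\|v(t)\|_x^2+\rho_{\min}\int_0^t\|v'\|_x^2$. By (HDt) and (4.5),
$$
\mathcal Y(t)\le\delta^2+C\sigma^2+C\int_0^t\mathcal Y\,ds+M_t,\qquad d[M]\le C\sigma^2\mathcal Y(1+\mathcal Y)\,dt,\tag{4.6}
$$
for a continuous local martingale $M$. Until $M$ reaches $\delta^2$, Gronwall's lemma gives $\mathcal Y\le C\delta^2$ and hence $[M]\le C\sigma^2\delta^2$. So $M$ reaches $\delta^2$ before $T_1$ with probability at most $e^{-\mu\delta^2/\sigma^2}$. Otherwise, (4.5) gives $\mathcal N_x\le C\delta$.

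*Bounded $g$.* Let $Y$ be the convolution of Lemma 3.2 with $\mathsf K=p$ and $B=g(\Phi_0+v)$. Apply that lemma at each center $x+j$, $j\in\mathbb Z$, with threshold $\delta(1+|j|)/\sigma$, and sum over $j$. Outside an event of probability $Ce^{-\mu\delta^2/\sigma^2}$,
$$
\sigma|Y(t,\xi)|\le\delta(2+|\xi-x|)\qquad\text{for all }t\le T_1,\ \xi\in\mathbb R.
$$
The function $w=v-\sigma Y$ solves
$$
w_t=\rho w''+c_0w'+[f(\Phi_0+\sigma Y+w)-f(\Phi_0+\sigma Y)]+[f(\Phi_0+\sigma Y)-f(\Phi_0)].
$$
The first bracket is controlled by the one-sided bound in (HDt). The second has $\|\cdot\|_x$-norm at most $C\delta$. Thus (4.5) and Gronwall's lemma give $\sup_t\|w\|_x^2+\int\|w'\|_x^2\le C\delta^2$, and again $\mathcal N_x\le C\delta$. ∎

## 5 Nonlinear stability

### 5.1 Shrinking windows

**Proposition 5.1.** *There are $\delta_1,\mu,K>0$ with the following property. Let $\sigma\le\delta\le\delta_1$, $L,T\ge1$ and $\|u_0-\Phi_0\|_\infty\le\mu\delta$. Outside an event of probability $KT(L+T)e^{-\mu\delta^2/\sigma^2}$, we have $t_*>T$ and*
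$$
|V(t,x)|+\|V(t)\|_x\le K\delta,\qquad|\Gamma(t')-\Gamma(t)-c_0(t'-t)|\le K\delta(1+|t'-t|)
$$
*for all $t,t'\le T$ and $|x|\le L$.*

*Proof of Theorem 2.1.* Take $\delta=\eta/(2K)$ and $L=R$. Since $\min\{1,s\}\le\sqrt s$ and $T(R+T)\le2R^2T^2$, the bound follows after renaming constants. If $\sigma>\delta$, it is trivial once $K$ is large. ∎

*Proof of Proposition 5.1.* We first describe one step. Put $T_1=T_0+1$. Suppose that $t_0<t_*$ and
$$
\|V(t_0)\|_x\le\delta\qquad\text{for all }|x|\le L'.\tag{5.1}
$$
Use the frame (4.1) with $\gamma_0=\Gamma(t_0)$. Apply Proposition 4.2(ii), and Lemma 3.2 with (3.6), at every integer in $[-L',L']$. Outside an event of conditional probability $CL'e^{-\mu\delta^2/\sigma^2}$, we get
$$
\mathcal N_x\le C\delta,\qquad\sigma|Z(t,x)|\le\tfrac16\sqrt\nu\,\delta\qquad(|x|\le L',\ t\le T_1).
$$
For small $\delta_1$, (4.4) applies with $|\gamma|\le C\delta$, and $\|\widetilde V(t)\|_x\le C\delta$ for $|x|\le L'$. By (4.3), Lemma 4.1 and Proposition 4.2(i),
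$$
\big|\widetilde V(t,\xi)-[S(t)QV(t_0)](\xi)\big|\le\tfrac16\sqrt\nu\,\delta+C\delta^2\le\tfrac13\sqrt\nu\,\delta\qquad(|\xi|\le L').\tag{5.2}
$$
With (3.3), this gives $|\widetilde V(t,\xi)|\le C\delta$ for $1\le t\le T_1$. If $t_0=0$, it gives this for all $t\le T_1$, because $\|V(0)\|_\infty\le C\mu\delta$.

At $t=T_0$, (3.4) and (5.2) give $|\widetilde V(T_0,\xi)|\le\frac12\sqrt\nu\,\delta$ on $[-L',L']$. By (3.2) and (4.4),
$$
\|V(t_0+T_0)\|_x^2\le\tfrac14\delta^2+Ce^{-2\nu(A-1)}\delta^2\le\delta^2\qquad(|x|\le L'-A),
$$
for a fixed large constant $A$. So (5.1) holds at time $t_0+T_0$ with $L'-A$ in place of $L'$.

For small $\mu$, (5.1) holds at $t_0=0$ for every $L'$. Start with $L'=L+1+A\lceil T/T_0\rceil$ and perform $\lceil T/T_0\rceil$ steps. Summing the failure probabilities and the phase increments proves the proposition. ∎

### 5.2 The global norm

*Proof of Theorem 2.3.* We repeat the step above in $X^0$.

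*Linear decay.* Write $S(t)v=y(t)+Jz(t)$, with $z_\pm(t)=e^{tDf(u_\pm)}z_\pm(0)$. This matrix exponential equals $\int G_\pm\,dy$, so $|z(t)|\le Ce^{-\beta t/2}|z(0)|$. The function $y$ solves $y_t=\mathcal Ly+(\mathcal LJz-J\dot z)$, and the forcing has $L^2$-norm at most $C|z(t)|$. Duhamel's formula for $Qy$ gives $\|S(t)Q\|_{X^0\to X^0}\le Ce^{-\beta t/2}$.

*Energy.* Now let $u_\pm+z_\pm(t)$ solve the SDE $d\zeta=f(\zeta)\,dt+\sigma g(\zeta)\,dW$, with $z(0)=0$. Suppose that $\|V(t_0)\|_{X^0}\le\delta$, with $z$-component $z(t_0)$, where $\sigma\le\delta$ and $\delta$ is small. In the frame (4.1) with $\gamma_0=\Gamma(t_0)$, the function $y=v-Jz$ satisfies
$$
\begin{aligned}
dy={}&[\rho y''+c_0y'+f(\Phi_0+Jz+y)-f(\Phi_0+Jz)+F_1]\,dt\\
&+\sigma[g(\Phi_0+Jz+y)-g(\Phi_0+Jz)+F_2]\,dW.
\end{aligned}
$$
Here
$$
\begin{aligned}
F_1&=\rho(Jz)''+c_0(Jz)'+f(\Phi_0+Jz)-f(\Phi_0)-J\big(f(u_\pm+z_\pm)\big),\\
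F_2&=g(\Phi_0+Jz)-J\big(g(u_\pm+z_\pm)\big).
\end{aligned}
$$
For $|z|\le1$, the exponential convergence of $\Phi_0$ gives $\|F_1\|_{L^2}\le C|z|$ and $\|F_2\|_{L^2}\le C$.

Hence, while $|z|\le1$, (4.6) holds for the weighted energy of $y$ plus $|z|^2$. This is true for every weight $e^{-\nu'|\xi|}$ with $0<\nu'\le\nu$, and the constants do not depend on $\nu'$. Letting $\nu'\downarrow0$, we find
$$
\sup_{t\le T_1}\|v\|_{X^0}^2+\int_0^{T_1}\|v\|_{X^1}^2\,dt\le C\delta^2\tag{5.3}
$$
outside an event of probability $Ce^{-\mu\delta^2/\sigma^2}$. Translations by at most one are uniformly bounded on $X^j$. By Lemma 4.1, (5.3) therefore also holds for $V(t_0+\cdot)$.

*Iteration.* If $\|v\|_{X^0}\le1$, then $\|g(\Phi_0+v)\|_{X^0}\le C$ and $\|N(v)\|_{X^0}\le C\|v\|_{X^1}^2$. The second bound follows from $\|N(Jz)\|_{X^0}\le C|z|^2$ and $|N(Jz+y)-N(Jz)|\le C|y|(|z|+|y|+|y|^2)$.

On the event (5.3), $Z(T_1)$ is thus the terminal value of a continuous $X^0$-valued martingale stopped so that its quadratic variation is at most $C$. Such a martingale has tails $Ce^{-\mu r^2}$ [14]. By (4.3) and Lemma 4.1,
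$$
\|V(t_0+T_1)\|_{X^0}\le C_0e^{-\beta T_1/2}\delta+C\delta^2+C\sigma\|Z(T_1)\|_{X^0},
$$
where $C_0$ does not depend on $T_1$. Fix $T_1$ large and then take $\delta$ small. The right side is at most $\delta$ outside an event of probability $Ce^{-\mu\delta^2/\sigma^2}$.

Iterate $\lceil T/T_1\rceil$ times and sum (5.3) against the weight $e^{-\varepsilon(t-s)}$. This gives $N_\varepsilon\le C_\varepsilon\delta^2$ on $[0,T]$, and we choose $\delta^2=\eta/C_\varepsilon$. The case $\sigma>\delta$ is again trivial. ∎

## 6 The exit rate

Let $\Psi\in\{\Phi_0,u_-,u_+\}$. For the rest states we use the conventions of §2.2 and set $\gamma\equiv0$. Put $M_0=\|\Phi_0\|_\infty+1$ and
$$
\omega_\Psi(r)=\sup\{\|\bar V(t)\|_\infty:\ \bar u(0)=\Psi,\ \|h\|\le r,\ t\ge0\}.
$$
The proof rests on two facts. The controlled equation forgets its initial condition, and the noise acts locally like a finite-dimensional control.

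**Proposition 6.1.** *There are $\delta_2,c,C>0$ with the following property. If $\bar u(0)$ is continuous, $\|\bar u(0)-\Psi\|_\infty\le\delta_2$ and $\|h\|\le\delta_2$, then $\bar u$ and $\bar\Gamma$ exist for all time. They satisfy $|\bar u|\le M_0$, $|\bar\Gamma(t)|\le C(1+t)$ and*
$$
\|\bar V(t)\|_\infty\le\omega_\Psi(\|h\|)+Ce^{-ct}\|\bar u(0)-\Psi\|_\infty.\tag{6.1}
$$
*The function $\omega_\Psi(r)/r$ is Lipschitz on $(0,\delta_2]$ and tends to $s_\Psi$ as $r\to0$.*

The noise defines an isonormal process on $\mathcal H=L^2(0,T_1;\mathcal K)$ by $W(q*\phi)=\iint\phi\cdot dW$. For a finite-dimensional subspace $\mathcal E\subset\mathcal H$ with orthonormal basis $(e_i)$, put $h_{\mathcal E}=\sigma\sum_iW(e_i)e_i$. Then
$$
\iint\phi\cdot h_{\mathcal E}\,dy\,ds=\sigma\iint\phi\cdot dW\qquad\text{whenever }q*\phi\in\mathcal E.\tag{6.2}
$$

**Proposition 6.2.** *Fix $T_1\ge1$ and $\epsilon\in(0,1)$, and let $u$ be as in (4.1). There are $\ell$ and a finite-dimensional $\mathcal E_0\subset\mathcal H$, independent of $t_0$, $\gamma_0$ and $\sigma$, with the following property. For any finite-dimensional $\mathcal E\supset\mathcal E_0$ and all small $\sigma$, the implication below holds outside an event of probability $e^{-1/\sigma^2}$.*

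*Suppose that $|u|\le M_0$ on $[0,T_1]\times[-\ell,\ell]$ and $\|h_{\mathcal E}\|\le1$. Let $\bar u$ solve (2.3) with $h=h_{\mathcal E}$, with $|\bar u|\le M_0$ and with $\bar u(0)=u(0)$ on $[-\ell,\ell]$. Then $|u-\bar u|\le\epsilon$ for $t\le T_1$ and $|\xi|\le1/\epsilon$.*

### 6.1 The control problem

*Proof of Proposition 6.1.* First consider one interval of length $\tau\le2T_0$, with data $\|v_0\|_\infty+\|h\|\le\delta$. Let $N$ be the Taylor remainder of $f$ at $\Psi$. The function $v=\bar u-\Psi$ solves
$$
v=v_{\rm lin}+\int_0^tS(t-s)\big[N(v)+(g(\Psi+v)-g(\Psi))h\big]ds,\qquad
v_{\rm lin}=S(t)v_0+\int_0^tS(t-s)g(\Psi)h\,ds.
$$
On this interval $S(t)$ is bounded for both $\|\cdot\|_\infty$ and $\|\cdot\|_{\rm ul}$, and $\|S(t)w\|_\infty\le Ct^{-1/4}\|w\|_{\rm ul}$. For small $\delta$, (3.5) and the contraction principle give a solution with $\|v\|_\infty\le C\delta$.

Write $\Delta$ for the difference between two such solutions, and put $d=\|\Delta v_0\|_{\rm ul}+\|\Delta h\|$. Since $\int_0^t(t-s)^{-1/4}s^{-1/4}\|h(s)\|_{\mathcal K}\,ds\le C\delta$, the integral equation gives
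$$
\|\Delta v(t)\|_\infty\le Ct^{-1/4}d,\qquad\|\Delta(v-v_{\rm lin})(t)\|_\infty\le C\delta d.
$$
With Lemma 4.1, this yields
$$
\|\Delta(\widetilde V-Qv_{\rm lin})(\tau)\|_\infty\le C\delta d.\tag{6.3}
$$

Now let $\tau\ge T_0$. For $w_t=\rho w''+c_0w'+F$, the standard weighted smoothing estimate reads
$$
\|w'(\tau)\|_x^2\le C\|w(\tau-1)\|_x^2+C\int_{\tau-1}^\tau\|F\|_x^2\,dt.
$$
Applied to $\Delta v$, it gives $\|\Delta\widetilde V'(\tau)\|_{\rm ul}\le Cd$, and in particular $\|\widetilde V'(\tau)\|_{\rm ul}\le C\delta$. Since $\bar V=\widetilde V(\cdot+\gamma)$, with $|\gamma|\le C\delta$ and $|\Delta\gamma|\le Cd$, we conclude that
$$
\|\Delta(\bar V-Qv_{\rm lin})(\tau)\|_{\rm ul}\le C\delta d.\tag{6.4}
$$

For $t\ge T_0$, divide $[0,t]$ into $j$ intervals of length $\tau\in[T_0,2T_0]$. After each interval, recenter the frame at the current phase. Write $h^\#$ for the control expressed in these frames. For given $v_0$, each of $h$ and $h^\#$ determines the other, and their norms agree.

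By (3.4), $S(\tau)Q$ has norm at most $1/6$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_{\rm ul}$. Hence (6.3) keeps the states $V_k=\bar V(k\tau)$, with $V_0=v_0$, in $\|V_k\|_\infty\le C\delta$. This gives global existence and the bounds on $\bar u$ and $\bar\Gamma$.

Let $r_k$ be $V_k$ minus its linear part. By (6.4), for small $\delta$,
$$
\begin{aligned}
\|\Delta V_{k+1}\|_{\rm ul}&\le\tfrac13\|\Delta V_k\|_{\rm ul}+C\|\Delta h^\#\|,\\
\|\Delta r_{k+1}\|_{\rm ul}&\le\tfrac16\|\Delta r_k\|_{\rm ul}+C\delta\big(\|\Delta V_k\|_{\rm ul}+\|\Delta h^\#\|\big).
\end{aligned}
$$
On the last interval we use (6.3) and (3.4) instead. It follows that a translate of $\bar V(t)$ equals
$$
S(t)Qv_0+\int_0^tS(t-s)Qg(\Psi)h^\#\,ds+\mathcal R_t(v_0,h^\#),
$$
where $\mathcal R_t(0,0)=0$ and, uniformly in $t$,
$$
\|\Delta\mathcal R_t\|_\infty\le C\delta\big(3^{-j}\|\Delta v_0\|_\infty+\|\Delta h^\#\|\big).\tag{6.5}
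$$
Comparing $(v_0,h^\#)$ with $(0,h^\#)$ proves (6.1) for $t\ge T_0$. For smaller $t$ it follows from (6.3).

In the definition of $\omega_\Psi$ we may assume $t\ge T_0$, by delaying the control. For $\|e\|\le1$, (6.5) shows that $r\mapsto r^{-1}\mathcal R_t(0,re)$ is $O(r)$ and Lipschitz, uniformly in $t$ and $e$. Taking suprema proves the last assertion. ∎

### 6.2 Finite-dimensional reduction

*Proof of Proposition 6.2.* Let $\hat f,\hat g$ be bounded Lipschitz functions that agree with $f,g$ on $\{|u|\le M_0\}$. Take $\ell$ large and put $\kappa=e^{-\nu\ell/4}$. The constants $C$ below do not depend on $\ell$.

Set $B=\hat g(u)$. Write $Y[B]$ for its stochastic convolution with $p$, and $Y_h[B]$ for the corresponding integral against $h=h_{\mathcal E}$. By Lemma 3.2, outside an event of probability $C\ell e^{-2/\sigma^2}$ we have $\sigma|Y[B]|_*\le C$ on every unit cell of $[-\ell,\ell]$. Define
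$$
\hat u(t)=p(t)\bar u(0)+\int_0^tp(t-s)\hat f(u(s))\,ds+\sigma Y[B](t).
$$
Under the hypotheses of the implication, $u-\hat u$ solves $w_t=\rho w''+c_0w'$ for $|\xi|<\ell$. It vanishes initially and is bounded by $C$. Comparing each component with $Ce^{Ct}\cosh\xi/\cosh\ell$ gives
$$
|u-\hat u|\le C\kappa\qquad(|\xi|\le\ell/2).\tag{6.6}
$$

On $[\kappa,T_1]\times[-\ell/2,\ell/2]$, the function $\hat u$ has a deterministic modulus of continuity. Partition this set into small rectangles. On each rectangle let $B'$ be the value of $B$ at a corner on its earlier edge, and put $B'=0$ elsewhere. Then $B'$ is predictable. For a fine enough deterministic partition, (6.6) gives
$$
\|\theta_x(B-B')(s)\|_\infty\le C\kappa\qquad(s>\kappa,\ |x|\le\ell/4).
$$
Thus $B-B'$ has $\mathfrak b\le C\kappa^{1/10}$ at these centers. By Lemma 3.2, outside another event of probability $C\ell e^{-2/\sigma^2}$,
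$$
\sigma|Y[B-B']|+|Y_h[B-B']|\le C\kappa^{1/10}\qquad(|\xi|\le\ell/4).
$$

Choose a finite $\kappa$-dense set of points in $[0,T_1]\times[-\ell/4,\ell/4]$. At these points, $Y[B']$ is a linear combination of finitely many integrals $\iint\phi\cdot dW$ with deterministic $\phi$. The coefficients are entries of $B'$. Let $\mathcal E_0$ be spanned by the corresponding functions $q*\phi$. By (6.2), $\sigma Y[B']=Y_h[B']$ at these points. The Hölder bounds on $\sigma Y[B]$ and $Y_h[B]$ now give
$$
|\sigma Y[B]-Y_h[B]|\le C\kappa^{1/16}\qquad(|\xi|\le\ell/4).\tag{6.7}
$$

Put $D(t)=\sup_\xi\theta_0(\xi)\min\{1,|u-\bar u|(t,\xi)\}$. The region $|\xi|>\ell/4$ contributes at most $\kappa$. Elsewhere, subtract the mild equation for $\bar u$ from the definition of $\hat u$, and use (6.6), (6.7), (3.3) and (3.5). We obtain
$$
D(t)\le C\kappa^{1/16}+C\Big(\int_0^t(t-s)^{-1/2}D(s)^2\,ds\Big)^{1/2}.
$$
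The singular Gronwall lemma gives $D\le C\kappa^{1/16}$. It remains to take $\ell$ large. ∎

### 6.3 Proof of Theorem 2.2

Since $q\ne0$, we have $s_{u_\pm}>0$ exactly when $g(u_\pm)\ne0$. Otherwise $\omega_{u_\pm}=0$ and $I_{u_\pm}=\infty$. Translating a control to $\pm\infty$ and using Proposition 3.1 shows that $s_{\Phi_0}\ge s_{u_\pm}$.

If $s_\Psi>0$, Proposition 6.1 shows that $\omega_\Psi$ is continuous and strictly increasing near zero. Hence $I_\Psi(\eta)=\frac12\omega_\Psi^{-1}(\eta)^2$ is continuous for small $\eta$ and satisfies (2.4). Since $t_{\rm st}$ is non-increasing in $R$, we may assume $\alpha\le I_\infty$.

*Step 1: a priori bounds.* We may assume $\delta_2\le\min\{1,\delta_*\}$. Apply Proposition 5.1 with a fixed $\delta\le\delta_1$ such that $K\delta\le\delta_2/2$, and with $T=L=T_\sigma:=e^{2I_\infty/\sigma^2}$. Take $\eta$ so small that
$$
4I_\infty<\min\{1,\mu\delta^2\},\qquad\max\{I_{\Phi_0},I_\infty\}<\delta_2^2/8.
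$$
Then the conclusions of that proposition hold with probability tending to one.

*Step 2: local comparison.* Fix $T_1$ and a small $\epsilon>0$. For each integer $0\le k\le T_\sigma/2$, use the frame (4.1) with $t_0=k$ and $\gamma_0=\Gamma(k)$. Put $\gamma_k(t)=\Gamma(k+t)-\Gamma(k)-c_0t$, so that $|\gamma_k|\le1+T_1$.

We distinguish two kinds of sites, using a large integer $\ell_1$.

- A *far site* is an integer $x$ with $\ell_1\le\pm x\le2R$. It has $\Psi=u_\pm$ and region $|\xi-x|\le1$.
- The *core site* is $x=0$. It has $\Psi=\Phi_0$ and region $|\xi|\le\ell_1$.

At each site apply Proposition 6.2, centered at $x$. Use precision $\epsilon$ at far sites and a smaller precision $\epsilon'$ at the core. This gives Gaussian controls $h_{k,x}$, which are independent of $\mathcal F_k$ and $\mathcal F_{k+T_1}$-measurable. The exceptional events have total probability at most $CT_\sigma^2e^{-1/\sigma^2}\to0$. Let $\Omega_\sigma$ be the event that none occurs and that the bounds of Step 1 hold.

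Let $\bar u$ be the solution with control $h_{k,x}$ for which $\bar u(0)-\Psi$ equals $u(0)-\Psi$ on $[x-\ell,x+\ell]$ and is extended by constants. We claim that on $\Omega_\sigma$, if $\|h_{k,x}\|\le\delta_2$, then
$$
\big|V(k+t,\xi-\gamma_k(t))-\bar V(t,\xi-\bar\Gamma(t))\big|\le2\epsilon\tag{6.8}
$$
for $t\le T_1$ and all $\xi$ in the region of the site.

For far sites, choose $\ell_1$ so that $|\Phi_0-u_\pm|\le\epsilon$ for $\pm\xi\ge\ell_1-\ell-T_1-2$. Then Proposition 6.1 applies to $\bar u$, and (6.8) follows directly from Proposition 6.2.

At the core we must also compare phases. Put $w(t)=\bar u(t,\cdot+\gamma_k(t))-\Phi_0$. By Proposition 6.2, Step 1 and (3.2), $\|w(t)-V(k+t)\|_0$ tends to zero with $\epsilon'$. Since $\gamma(V(k+t))=0$, so does $\gamma(w(t))$. The function $\gamma_k+\gamma(w)$ is a continuous branch of simple roots for $\bar u$ starting at $\bar\Gamma(0)$, so it equals $\bar\Gamma$. Thus (6.8) holds once $\epsilon'$ is small.

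*Step 3: no early exit.* Suppose that $E>0$ and let $T=e^{E'/\sigma^2}$ with $0<E'<E$. Choose $T_1$ so that $e^{-c(T_1-1)}\le\epsilon$.

Suppose that $t_{\rm st}\le T$ on $\Omega_\sigma$. If $t_{\rm st}\le T_1$, take $k=0$. Otherwise choose $k$ with $t_{\rm st}-k\in[T_1-1,T_1]$. The exit point lies in the region of some site $x$. In both cases the last term of (6.1) is at most $C\epsilon$ for small $\sigma$, with $C$ independent of $T_1$ and $\epsilon$.

By (6.8), either $\|h_{k,x}\|>\delta_2$ or $\omega_\Psi(\|h_{k,x}\|)\ge\eta-C\epsilon$. Hence $\frac12\|h_{k,x}\|^2$ is at least $I_{\Phi_0}(\eta-C\epsilon)$ at the core, or at least $I_\infty(\eta-C\epsilon)$ at a far site. The variable $\|h_{k,x}\|^2/\sigma^2$ is chi-squared with a fixed number of degrees of freedom. Therefore
$$
\mathbb P(t_{\rm st}\le T)\le o(1)+CTe^{\epsilon/\sigma^2}\Big[e^{-I_{\Phi_0}(\eta-C\epsilon)/\sigma^2}+Re^{-I_\infty(\eta-C\epsilon)/\sigma^2}\Big].
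$$
By continuity of the costs, this tends to zero when $\epsilon$ is small.

*Step 4: forcing an exit.* Fix $\epsilon_1\in(0,I_\infty/4)$. Take $\Psi=\Phi_0$ if $E=I_{\Phi_0}$. Otherwise take a rest state with $I_\Psi=I_\infty$. By continuity of $I_\Psi$, there are $\epsilon>0$ and a control on an interval $[0,T_2]$ that produces a deviation larger than $\eta+4\epsilon$ at time $T_2$. Its norm $r$ can be taken to satisfy $r^2/2\le I_\Psi+\epsilon_1$. For a rest state, translate the control so that this deviation occurs at the origin.

By (6.1), a solution that starts $\delta_2$-close to $\Psi$ and runs without control for a time $T_3$ ends within $Ce^{-cT_3}$ of $\Psi(\cdot-\hat\gamma)$. Here $|\hat\gamma|\le C(1+T_3)$, and $\hat\gamma=0$ for a rest state. Let $\hat h_\gamma$ be zero on $[0,T_3]$, followed by the chosen control translated by $\gamma$. Put $T_1=T_2+T_3$.

By Gronwall's lemma and Lemma 4.1, these bounded solutions and their phases are Lipschitz in the data on bounded time intervals. Choose $T_3$ large and then $\epsilon_2$ small. Every control within $\epsilon_2$ of $\hat h_{\hat\gamma}$ then has norm at most $\delta_2$, and produces a deviation of at least $\eta+2\epsilon$ at time $T_1$ at a bounded location. We take $\ell_1$ large enough to contain this location. By (6.8), on $\Omega_\sigma$ the event
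$$
\mathcal A_{k,x}=\{\|h_{k,x}-\hat h_{x+\hat\gamma}\|\le\epsilon_2\}
$$
forces $t_{\rm st}\le k+T_1$, for any site of type $\Psi$ with $|x|\le R/2$.

At the core, $\hat\gamma$ is $\mathcal F_k$-measurable; we set it to zero if $\bar u(0)$ is not $\delta_2$-close to $\Phi_0$. The possible controls $\hat h_{\hat\gamma}$ lie in a compact subset of $\mathcal H$, so we can enlarge $\mathcal E$ to come within $\epsilon_2/2$ of all of them. At far sites we include $\hat h_0$ in $\mathcal E$ before translating. The Gaussian shift formula and the symmetry of balls give, for small $\sigma$,
$$
\pi:=\mathbb P(\mathcal A_{k,x}\mid\mathcal F_k)\ge\tfrac12e^{-r^2/(2\sigma^2)}.
$$

For a rest state we use the $n_R=\lfloor R/(2D)\rfloor$ sites $\pm D,\pm2D,\dots$ on the relevant side, where $D\ge\ell_1$. The decay of $q$ implies $\langle\hat h_x,\hat h_{x'}\rangle\to0$ as $|x-x'|\to\infty$: this is immediate for $q*\phi$ with $\phi$ compactly supported, and extends by density. For large $D$, distinct sites thus satisfy $\|\hat h_x+\hat h_{x'}\|^2\le2r^2(1+\epsilon_2)$.

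On $\mathcal A_{k,x}$ we have $\sigma W(\hat h_x)\ge r(r-\epsilon_2)$. Hence, if $\epsilon_2$ was chosen small enough,
$$
\mathbb P(\mathcal A_{k,x}\cap\mathcal A_{k,x'})\le\exp\Big(-\frac{(r-\epsilon_2)^2}{(1+\epsilon_2)\sigma^2}\Big)\le\pi^2e^{\epsilon_1/\sigma^2}.
$$
The second moment inequality gives
$$
\mathbb P\Big(\bigcup_x\mathcal A_{k,x}\,\Big|\,\mathcal F_k\Big)\ge\tfrac12\min\{n_R\pi,\ e^{-\epsilon_1/\sigma^2}\}.
$$

For either choice of $\Psi$, each interval $[k,k+T_1]$ therefore contains an exit-forcing event with conditional probability at least $e^{-(E+2\epsilon_1)/\sigma^2}$. Apply this to consecutive disjoint intervals up to $T=e^{(E+3\epsilon_1)/\sigma^2}\le T_\sigma/2$. It follows that $\mathbb P(t_{\rm st}>T)\to0$. Since $\epsilon_1$ is arbitrary, this and Step 3 prove the theorem. ∎
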